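# $L^1$–$L^p$ multipliers characterize coamenability of quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arhancet proved that on a coamenable quantum group of Kac type with tracial Haar weight, every bounded multiplier $L^1\to L^p$ is convolution by some $f\in L^p$, with norm and completely bounded norm both equal to $\|f\|_p$. He conjectured that coamenability is necessary. We remove the Kac and trace hypotheses and prove the conjecture for all locally compact quantum groups and all $1<p\le\infty$. In fact, equality of the bounded and completely bounded norms already forces coamenability. For compact quantum groups we prove converses that assume no norm equality, and we show that the minimum output entropy formula also characterizes coamenability.

## 1. Introduction

Let $\mathbb G$ be a locally compact quantum group. Let $L^p$ be the noncommutative $L^p$-space of its left Haar weight, with the symmetric embedding and the standard operator space structure (see §2). A *multiplier* is a linear map $T:L^1\to L^p$ with $T(\omega*\nu)=\omega*T(\nu)$. Each $f\in L^p$ defines a multiplier $T_f(\omega)=\omega*f$. Put $N_p(f)=\|T_f\|$ and $N_p^{cb}(f)=\|T_f\|_{cb}$. By Lemma 1 below,
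$$N_p(f)\le N_p^{cb}(f)\le \|f\|_p.\tag{1}$$

### Previous results

Extending Edwards' theorem for abelian groups [E], Arhancet [A, Theorem 4.10] proved that for $1<p\le\infty$ every bounded multiplier is some $T_f$, with equality throughout (1). His setting is that of coamenable tracial quantum hypergroups; for quantum groups it requires Kac type and a tracial Haar weight. In finite dimensions he deduced that the minimum output entropy of a channel $T_f$ is the entropy of $f$ [A, Theorem 5.13].

He conjectured that coamenability is necessary for the isometric description [A, Remark 4.15]. The only converse for $p>1$ known to me is [A, Proposition 4.32]. It concerns $p=2$ and discrete groups with rapid decay of order one for a conditionally negative length. For $p=1$ and Fourier algebras there are the classical converses of Losert [Lo1, Lo2].

Convolution on non-tracial $L^p$-spaces is studied in [D, Ka, SV], and non-tracial Young inequalities in [LWW, WY]. I do not claim the construction of this convolution as new.

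### New results

**Theorem A.** *Let $\mathbb G$ be any locally compact quantum group and $1<p\le\infty$. The following are equivalent.*

- (a) *$\mathbb G$ is coamenable.*
- (b) *Every bounded multiplier $T:L^1\to L^p$ equals $T_f$ for a unique $f\in L^p$, and $\|T\|=\|T\|_{cb}=\|f\|_p$.*
- (c) *$N_p(f)=\|f\|_p$ for all $f\in L^p$.*
- (d) *$N_p(f)=N_p^{cb}(f)$ for all $f\in L^p$.*

*If $p<\infty$, they are also equivalent to*

- (e) *$N_p^{cb}(f)=\|f\|_p$ for all $f\in L^p$.*

For $p=\infty$, condition (e) always holds.

**Theorem B.** *Let $\mathbb G$ be a compact quantum group, not necessarily of Kac type, which is not coamenable.*

1. *For $1<p<\infty$, some completely bounded multiplier $L^1\to L^p$ is not of the form $T_f$ with $f\in L^p$.*
2. *For $p=2$ and for $p=\infty$, some bounded multiplier $L^1\to L^p$ is not completely bounded.*
3. *The product map from the Banach projective tensor product $L^1\otimes_\gamma L^1$ to $L^1$ is not onto.*

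Thus, for each $1<p\le\infty$, a compact quantum group is coamenable exactly when every bounded multiplier is some $T_f$. Losert [Lo1] showed that the Fourier algebra of a nonamenable group is not spanned by products. For discrete groups, part 3 extends this from finite sums to absolutely convergent series.

For compact $\mathbb G$ with Haar state $h$, let $\mathrm H(\nu)=-S(\nu\|h)$, where $S$ is Araki's relative entropy. In the Kac case this is the Segal entropy used in [A].

**Theorem C.** *A compact quantum group is coamenable if and only if $\inf_\omega \mathrm H(\omega*\nu)=\mathrm H(\nu)$ for every normal state $\nu$, the infimum being over normal states $\omega$.*

**Scope.** The conjecture in [A] is phrased for two-sided multipliers on hypergroups. In §3.4 we obtain the two-sided form for quantum groups. For $p<\infty$ we also obtain it for hypergroups whose antipode reverses convolution. I do not settle the remaining hypergroup cases, Theorem B for noncompact $\mathbb G$, or Theorem B(2) for other $p$.

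## 2. Preliminaries

### Quantum groups

Write $M=L^\infty(\mathbb G)$, $A=C_0(\mathbb G)$ for the reduced C\*-algebra, and $L^1=M_*$. Let $\Delta$ be the coproduct, $R$ the unitary antipode and $W$ the multiplicative unitary. The left Haar weight $\varphi$ has GNS data $(\mathcal H,\Lambda,J)$.

Inner products are linear in the first variable. Every norm-one element of $L^1$ has the form $\omega_{\zeta,\eta}=\langle\,\cdot\,\zeta,\eta\rangle$ with unit vectors $\zeta,\eta\in\mathcal H$. Put
$$\Phi_\omega=(\omega\otimes\mathrm{id})\Delta,\qquad \omega*\nu=\nu\circ\Phi_\omega,\qquad a^\flat=R(a)^*,\qquad \omega^\natural(a)=\overline{\omega(a^\flat)}.$$
The map $\natural$ is an isometric involution of the convolution algebras $L^1$ and $A^*$. We use the following facts from [KV, BT, HNR].

- **(Q1)** $\Delta(x)=W^*(1\otimes x)W$, $R(x)=\hat Jx^*\hat J$, and $(\hat J\otimes J)W(\hat J\otimes J)=W^*$. Also $\Lambda(\Phi_\omega y)=(\omega\otimes\mathrm{id})(W^*)\Lambda(y)$ for $y\in\mathfrak n_\varphi$. The slices $(\mathrm{id}\otimes\theta)(W)$ lie in $A$.
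- **(Q2)** $L^1$ is an ideal of $A^*$. The elements $(\mathrm{id}\otimes\omega)\Delta(a)$, with $a\in A$ and $\omega\in L^1$, span a dense subspace of $A$. If $\mu\in A^*$ and $\mu*L^1=0$ or $L^1*\mu=0$, then $\mu=0$.
- **(Q3)** Each of the following is equivalent to coamenability: $A$ has a character; $A^*$ is unital; $L^1$ has an approximate identity of states.

### $L^p$-spaces

Following Terp [Te], let $L$ consist of those $x\in M$ for which some $\varphi_x\in M_*$ satisfies
$$\varphi_x(z^*y)=\langle Jx^*J\Lambda(y),\Lambda(z)\rangle\qquad(y,z\in\mathfrak n_\varphi).$$
Identifying $x$ with $\varphi_x$ gives a compatible couple with $M\cap M_*=L$. As operator spaces, $L^1=M_*^{op}$ and $L^p=(M,M_*^{op})_{1/p}$. Thus a matrix $[\omega_{ij}]$ over $L^1$ is contractive exactly when $a\mapsto[\omega_{ji}(a)]$ is completely contractive. In the tracial case these are the conventions of [A].

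We use the following facts from [Te, I, Pi, Cw].

- **(L1)** $L$ is dense in $L^p$ for $p<\infty$, and $\mathfrak m_\varphi\subset L$ is dense in $L^2$. For $1<p<\infty$, $L^p$ is reflexive.
- **(L2)** $L^2$ is Pisier's operator Hilbert space, with $\langle x,y\rangle=\varphi_x(y^*)$ on $L$. So $\|[\xi_{ij}]\|^2=\|[\langle\xi_{ij},\xi_{kl}\rangle]_{(i,k),(j,l)}\|$.
- **(L3)** Reiteration holds completely isometrically. In particular, for a matrix $Y$ over $L$, $\log\|Y\|_q$ is convex in $1/q$.

**Lemma 1.** *The action $\omega*x=\Phi_{\omega R}(x)$ on $M$ agrees on $L$ with convolution on $L^1$. The resulting action on $L^p$ satisfies $\|[\omega_{ij}*f]\|_p\le\|[\omega_{ij}]\|_1\|f\|_p$ for $1\le p\le\infty$.*

*Proof.* Put $j(x)=Jx^*J$. By (Q1), $W(1\otimes j(x))W^*=(R\otimes j)\Delta(x)$. Let $\omega=\omega_{\zeta,\eta}$ and let $(e_k)$ be an orthonormal basis of $\mathcal H$. Then
$$\Phi_\omega(z^*y)=\sum_k\Phi_{\omega_{\eta,e_k}}(z)^*\,\Phi_{\omega_{\zeta,e_k}}(y).$$
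For $x\in L$ this gives
$$(\omega*\varphi_x)(z^*y)=\langle W(1\otimes j(x))W^*(\zeta\otimes\Lambda y),\eta\otimes\Lambda z\rangle=\langle j(\Phi_{\omega R}x)\Lambda y,\Lambda z\rangle,$$
which is the first assertion.

If $[\omega_{ij}]$ is contractive, both $a\mapsto[\omega_{ji}(a)]$ and $a\mapsto[\omega_{ij}(Ra)]$ are completely contractive. This gives the inequality for $p=1$ and $p=\infty$ respectively. Interpolation gives the rest. ∎

### Coefficients

Let $\pi(\omega)$ be the operator $\xi\mapsto\omega*\xi$ on $L^2$. For $\xi,\xi'\in L^2$ define $c(\xi,\xi')\in M$ by
$$\omega(c(\xi,\xi'))=\langle\omega*\xi,\xi'\rangle .$$

Let $a\otimes b$ act on the Hilbert–Schmidt class $S_2(\mathcal H)$ by $X\mapsto bXR(a)$. Composing with $\Delta$ gives a faithful normal representation $\Pi$ of $M$. Write $P_\zeta$ for the projection onto a unit vector $\zeta$. Checking on elementary tensors gives
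$$\langle(\Pi(x)P_\zeta)\eta',\eta\rangle=(\omega_{\zeta,\eta'}^\natural*\omega_{\zeta,\eta})(x),\qquad (\Pi(x)X)^*=\Pi(x^\flat)X^*.\tag{2}$$

**Lemma 2.**

1. *$\pi$ is injective and $\pi(\omega)^*=\pi(\omega^\natural)$.*
2. *$c(\xi,\xi')\in A$, $c(\xi,\xi')^\flat=c(\xi',\xi)$, and $\Phi_\nu c(\xi,\xi')=c(\xi,\nu^\natural*\xi')$.*
3. *For $x\in M$, $N_\infty^{cb}(x)=\|x\|$ and $N_\infty(x)=\sup_{\|\omega\|,\|\nu\|\le1}|(\nu*\omega)(x)|$. If $x=c(\xi,\xi)$, then*
$$N_2(\xi)^2=N_\infty(x)=\sup_\zeta\|\Pi(x)P_\zeta\|_\infty,\qquad N_2^{cb}(\xi)^2=\|x\|.\tag{3}$$

*Proof.* For $x,y\in L$,
$$\langle\omega*x,y\rangle=\varphi_x((\Phi_{\bar\omega}y)^*)=\langle x,\omega^\natural*y\rangle.$$
Injectivity of $\pi$ follows from (L1) and (Q2). The two identities in part 2 follow from part 1.

For $x,y\in\mathfrak m_\varphi$ we have $\varphi_x(y^*)=\langle J\Lambda(x^*),\Lambda y\rangle$. Hence $\omega(c(x,y))=\langle(\omega\otimes\mathrm{id})(W)J\Lambda(x^*),\Lambda y\rangle$, so $c(x,y)\in A$. By density all coefficients lie in $A$.

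The formulas for $p=\infty$ follow from $CB(M_*,M)=M\bar\otimes M$. For $x=c(\xi,\xi)$ we have $(\nu^\natural*\omega)(x)=\langle\omega*\xi,\nu*\xi\rangle$. With (2), this gives the first part of (3).

Finally, put $u(a)=[\omega_{ji}(a)]$ and $u^\natural(a)=[\omega_{ji}^\natural(a)]$. By (L2),
$$\|[\omega_{ij}*\xi]\|^2=\|(u^\natural\otimes u)\Delta(x)\|.$$
This is at most $\|x\|$ when $u$ is completely contractive. It approaches $\|x\|$ as $u$ runs through compressions to finite-dimensional subspaces of $\mathcal H$. ∎

*Remark.* For the sum $\xi$ of $n\ge3$ free group generators, (3) and [AO] give $N_2^{cb}(\xi)^2=2\sqrt{n-1}<n=\|\xi\|_2^2$. So the isometry asserted in [A, Theorem 4.31(3)] requires coamenability. That assertion is used in the proof of [A, Proposition 4.32], whose conclusion now follows from Theorem B(2).

**Lemma 3.** *Let $G\subset L\setminus\{0\}$ be nonempty and countable. Let $f=\sum_{g\in G}t_g\,g^\natural*g$, where $t_g>0$ and the series converges absolutely in $L$. Then $f=f^\natural\ne0$. Suppose $\mu\in A^*$ and $\lambda\in\mathbb C$ satisfy $\mu(c(f,\xi))=\lambda\langle f,\xi\rangle$ for all $\xi\in L^2$. Then $\mu*g^\natural=\lambda g^\natural$ for all $g\in G$.*

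*Proof.* We have $\pi(f)=\sum t_g\pi(g)^*\pi(g)\neq0$. Fix $\nu\in L^1$ and put $\omega=\nu*\mu-\lambda\nu\in L^1$. Lemma 2(2) gives $\omega*f=0$. Hence
$$\sum_g t_g\,\pi(\omega*g^\natural)\pi(\omega*g^\natural)^*=\pi(\omega*f*\omega^\natural)=0,$$
so $\omega*g^\natural=0$. Since $\nu$ is arbitrary, (Q2) finishes the proof. ∎

## 3. Proof of Theorem A

Clearly (b) implies (c). By (1), (c) implies (d) and (e).

### 3.1. (a) implies (b)

With Lemma 1 available, the approximate identity argument of [A] applies. Let $(e_i)$ be an approximate identity of states and let $f$ be a weak\* cluster point of $T(e_i)$. Convolution by $\omega$ is weak\* continuous on $L^p$, and $\omega*T(e_i)=T(\omega*e_i)\to T(\omega)$. So $T=T_f$ and $\|f\|_p\le\|T\|$. Now apply (1).

For $p=\infty$, uniqueness follows from $N_\infty^{cb}(f)=\|f\|$. For $p<\infty$, it follows from $e_i*f\to f$, which holds on $L$ by (L3) and then on $L^p$ by density.

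### 3.2. (d) implies (a)

The idea is that when the two norms agree, nearly optimal inputs are approximate joint eigenvectors. These produce a character.

**Lemma 4.** *Let $1<p<\infty$ and $r=2\max(p,p')$, where $p'$ is the conjugate exponent. For finite rows $X,Y$ over $L^p$,*
$$\|X\|_p^r+\|Y\|_p^r\le\|[X\ \ Y]\|_p^r.$$

*Proof.* By (L2), a row $[\xi_j]$ over $L^2$ has norm $(\sum_{j,k}|\langle\xi_j,\xi_k\rangle|^2)^{1/4}$. So for $p=2$ the map $[X\ Y]\mapsto(X,Y)$ is contractive into the $\ell^4$-sum. For $p=1$ and $p=\infty$ it is contractive into the $\ell^\infty$-sum. Interpolate. ∎

**Proposition 5.** *If $\mathbb G$ is not coamenable, there is $f=f^\natural\in L$ with $N_p(f)<N_p^{cb}(f)$ for all $1<p<\infty$. Moreover $x=c(f,f)$ satisfies $x=x^\flat$ and $N_\infty(x)<N_\infty^{cb}(x)$.*

*Proof.* The last assertion follows from the case $p=2$ and Lemma 2.

*Choice of $f$.* By (Q3), $A$ has no character, so it equals its closed commutator ideal. We claim there are a nonempty countable $G\subset L\setminus\{0\}$ and a separable $R$-invariant C\*-subalgebra $B\subset A$ such that:

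- $B$ has no character;
- $B$ lies in the closed span of $\{(\mathrm{id}\otimes g^\natural)\Delta(a):g\in G,\ a\in A\}$;
- $c(g^\natural*g,k^\natural*k)\in B$ for all $g,k\in G$.

Indeed, build increasing sequences $G_n$ and $B_n$. By (Q2) and (L1), choose a countable $G_{n+1}$ for which the span above has $B_n$ in its closure. Then choose a separable $R$-invariant $B_{n+1}$ containing the coefficients required for $G_{n+1}$, and whose closed commutator ideal contains $B_n$. Take $G=\bigcup G_n$ and $B=\overline{\bigcup B_n}$.

Let $f$ be as in Lemma 3. That lemma with $\lambda=0$, together with the Hahn–Banach theorem, gives
$$c(f,f)\in B\subset\overline{\{c(f,\xi):\xi\in L^2\}}.\tag{4}$$

*Nearly optimal inputs.* Suppose $N_p(f)=N_p^{cb}(f)$ for some $1<p<\infty$. This number is positive by (Q2). Choose unit vectors $\zeta_n,\eta_n$ with $\|\omega_{\zeta_n,\eta_n}*f\|_p\to N_p(f)$.

For a finite orthonormal family $(e_j)$ in $\eta_n^\perp$, the row $[\omega_{\zeta_n,\eta_n},\omega_{\zeta_n,e_1},\omega_{\zeta_n,e_2},\dots]$ is contractive over $L^1$. By Lemma 4, the row $Y_n=[\omega_{\zeta_n,e_j}*f]_j$ satisfies $\|Y_n\|_p\to0$, uniformly in the family $(e_j)$.

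Both $Y_n$ and $\omega_{\zeta_n,\eta_n}*f$ are bounded over $L^1$ and over $L^\infty$, by Lemma 1. So (L3) gives
$$\|Y_n\|_2\to0\ \text{ uniformly},\qquad \liminf_n\|\omega_{\zeta_n,\eta_n}*f\|_2>0.\tag{5}$$

*The character.* Put $P_n=P_{\zeta_n}$ and $Q_n=P_{\eta_n}$. Define $X_{n,\xi}:\overline{L^2}\to\mathcal H$ by $\overline{\xi'}\mapsto c(\xi,\xi')\zeta_n$. By (2),
$$\Pi(c(\xi,\xi'))P_n=X_{n,\xi}X_{n,\xi'}^*.$$
In particular $\|X_{n,\xi}\|_{S_4}\le\|\xi\|_2$. Also
$$\|Y_n\|_2^4=\sum_{j,k}|\langle X_{n,f}X_{n,f}^*e_k,e_j\rangle|^2,$$
so (5) gives $\|(1-Q_n)X_{n,f}\|_{S_4}\to0$.

By Hölder's inequality and (4), $(1-Q_n)(\Pi(b)P_n)\to0$ in $S_2$ for every $b\in B$. Applying this to $b^\flat$ and taking adjoints gives $(\Pi(b)P_n)(1-Q_n)\to0$. Hence the distance from $\Pi(b)P_n$ to $\mathbb CQ_n$ tends to zero. On the other hand,
$$\langle\Pi(c(f,f))P_n,Q_n\rangle=\|\omega_{\zeta_n,\eta_n}*f\|_2^2$$
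stays away from zero.

In a Hilbert space ultrapower of $S_2(\mathcal H)$, the vectors $P=(P_n)$ and $Q=(Q_n)$ therefore satisfy $\Pi(B)P=\mathbb CQ$. This line is $B$-invariant. The action on it is nonzero because products span a dense subspace of $B$. So $B$ has a character, a contradiction. ∎

### 3.3. (e) implies (a)

We use Šneĭberg's lemma [Sn], a consequence of Calderón duality and the Schwarz–Pick lemma. For $\theta,\theta'\in(0,1)$ there is $d<1$ with the following property. For every compatible couple and every $F$ in the unit ball of its Calderón space of analytic functions,
$$\|F(\theta')\|_{\theta'}\ge\frac{\|F(\theta)\|_\theta-d}{1-d\,\|F(\theta)\|_\theta}.$$

Let $\xi\in L^2$ be a unit vector. Choose $F_n$ in that unit ball for the couple $(M,M_*)$, with $F_n(1/2)=(1-1/n)\xi$. The lemma gives $\|F_n(1/p)\|_p\to1$. By (e), there are contractive matrices $u_n$ over $L^1$ with $\|u_n*F_n(1/p)\|_p\to1$. Applying the lemma to $z\mapsto u_n*F_n(z)$ gives $N_2^{cb}(\xi)=1$. By (3), $\|c(\xi,\xi)\|=\|\xi\|_2^2$ for every $\xi\in L^2$.

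Now take $G$ finite and $f$ as in Lemma 3. There are contractions $\omega_n\in L^1$ with $\langle\omega_n*f,f\rangle\to\|f\|_2^2$, and hence $\omega_n*f\to f$ in $L^2$. By Lemma 3 with $\lambda=1$, a weak\* cluster point $\mu\in A^*$ of $(\omega_n)$ satisfies $\mu*g^\natural=g^\natural$ for $g\in G$.

Letting $G$ grow, weak\* compactness gives $\mu\in A^*$ with $\mu*\omega=\omega$ for all $\omega\in L^1$. Thus $(\mu\otimes\mathrm{id})\Delta=\mathrm{id}$ on $A$. So $\mu$ is a left unit of $A^*$ and $\mu^\natural$ is a right unit, and (Q3) applies. This proves Theorem A. ∎

### 3.4. Two-sided multipliers and hypergroups

In the tracial setting of [A], $f^\natural=R(f)^*$ defines an isometry of each $L^q$ which reverses convolution. The two-sided multiplier norm used there is therefore $\max(N_p(f),N_p(f^\natural))$. The elements in Proposition 5 are fixed by this involution. So for quantum groups the conjecture also holds in its two-sided form, for all $1<p\le\infty$.

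**Proposition 6.** *Let $(M,\tau,\Delta,R)$ be a normalized quantum hypergroup in the sense of [A], with $\Delta R=\mathrm{flip}\circ(R\otimes R)\Delta$. Let $1<p<\infty$. If $\max(N_p(f),N_p(f^\natural))=\|f\|_p$ on $L^p$, then $L^1$ has a contractive approximate identity.*

*Proof.* By the axioms in [A], $\tau((f*g)R(k))$ is invariant under cyclic permutations of $f,g,k$. It follows that $\pi(\omega)^*=\pi(\omega^\natural)$, and that $\{\xi\in L^2:L^1*\xi=0\}$ is $\natural$-invariant.

For $\xi=\xi^\natural$, run the argument of §3.3 with $\frac12(F_n(z)+F_n(\bar z)^\natural)$ and $1\times1$ matrices. It gives $N_2(\xi)=\|\xi\|_2$. In particular $\pi$ is nondegenerate.

For finite $G\subset L$ put $f=\sum_{g\in G}g^\natural*g$. Choose contractions $\omega_n$ with $\|\omega_n*f\|_2\to\|f\|_2$, and put $\nu_n=\omega_n^\natural*\omega_n$. Then $\nu_n*f\to f$ in $L^2$, and $\|\nu_n*f\|_1\le\|f\|_1$. Convergence in measure with this norm bound implies convergence in $L^1$ [FK, Theorem 3.7]. Hence $\|(1-\pi(\nu_n))\pi(g)^*\|\to0$ for $g\in G$.

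We obtain a net of contractions $\nu_i=\nu_i^\natural$ with $\pi(\nu_i)\to1$ strongly. By [FK] again, $\nu_i*g\to g$ in $L^1$ for every $g\in L$. So $(\nu_i)$ is a left approximate identity, and by symmetry a right one. ∎

## 4. Compact quantum groups

From now on $\mathbb G$ is compact, with faithful Haar state $h$. Then $L=M$ and $\|x\|_q=\|D^{1/2q}xD^{1/2q}\|_q$, where $D$ is the density of $h$ in Haagerup's $L^1$ [Ko].

We recall some representation theory from [NT]. A finite-dimensional unitary representation $U$ has a character $\chi_U$ and a positive Woronowicz matrix $\rho_U$, with $d_U=\operatorname{Tr}\rho_U=\operatorname{Tr}\rho_U^{-1}$. These matrices are compatible with direct sums and tensor products.

Choose irreducibles $u^\alpha$ with $\rho_\alpha=\operatorname{diag}(\rho_i)$. Their coefficients are orthogonal, and
$$h(u_{ij}^{\alpha*}u^\alpha_{ij})=\frac1{\rho_id_\alpha},\qquad D^zu^\alpha_{ij}=(\rho_i\rho_j)^zu^\alpha_{ij}D^z\quad(z>0),\qquad \|u^\alpha_{ij}\|_2^2=\frac{(\rho_j/\rho_i)^{1/2}}{d_\alpha}.$$
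The conjugate of $u^\alpha$ is $[R(u^\alpha_{ji})]_{ij}$, with Woronowicz matrix $\rho_\alpha^{-1}$.

**Kesten's criterion** ([Ba]; [NT, §2.7]). $\mathbb G$ is coamenable if and only if $\|\chi_V\|=\dim V$ in $A$ for every finite-dimensional $V$. Passing to $V\oplus\bar V$, it suffices to consider self-conjugate $V$.

Put $v^\alpha_{ij}=(\rho_i/\rho_j)^{1/4}u^\alpha_{ij}$ and $e^\alpha_{ij}=u^\alpha_{ij}/\|u^\alpha_{ij}\|_2$. Directly from the definitions,
$$\omega*e_{ij}^\alpha=\sum_k\omega(Rv^\alpha_{ik})\,e^\alpha_{kj}.\tag{6}$$
Lemma 2(1) then gives $R(v^\alpha_{ij})=v_{ji}^{\alpha*}$. Consequently the $v_{ij}^{\alpha*}$ are the $v$-coefficients of the conjugate representation. For a finite sum $\xi=\sum\xi^\alpha_{ij}e^\alpha_{ij}$, formula (6) gives
$$c(\xi,\xi)=R\Big(\sum_{\alpha,i,k}(\xi^\alpha\xi^{\alpha*})_{ik}\,v^\alpha_{ik}\Big).\tag{7}$$

Let $\mathcal C$ be the cone of finite sums $\sum a^\alpha_{ij}v^\alpha_{ij}$ in which each matrix $a^\alpha$ is positive semidefinite. For the dual of a discrete group, these are the nonnegative combinations of group elements.

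**Lemma 7.** *The cone $\mathcal C$ contains $1$ and is closed under products, adjoints and $R$. Every $y\in\mathcal C$ has the form $c(\xi,\xi)$ and satisfies $y-h(y)1\in\mathcal C$. The map $\Pi(y)$ sends positive operators to positive operators. Finally, $\|y\|\le\|y+y'\|$ for $y,y'\in\mathcal C$.*

*Proof.* Closure under products holds because conjugation of $U$ by $\rho_U^{1/4}$ is compatible with sums and tensor products. The other algebraic assertions follow from the formulas above.

Positivity follows from $\Pi(v_{ij})X=\sum_kv_{kj}Xv_{ki}^*$. The norm of a positivity-preserving map on $S_2$ is the supremum of its matrix coefficients on positive unit vectors. This gives the last assertion. ∎

## 5. Proof of Theorem B(1)

Since $L^p\subset L^1$, the map $f\mapsto T_f$ is injective by (Q2). By the open mapping theorem it suffices to show that $\inf_{x\ne0}N_p^{cb}(x)/\|x\|_p=0$. We use random signs, a classical device for Fourier algebra multipliers, restricted to one eigenspace of the modular group.

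**An exponentially small element.** Choose a self-conjugate $V$ with $\|\chi_V\|<\dim V$. Put $y_U=d_U^{-1}\sum_i\rho_i^{-1}U_{ii}$. Then $\beta:=\|y_V\|<1$, since otherwise some norm-one functional would equal $1$ on every $V_{ii}$.

Decomposing $V^{\otimes n}$ gives $y_V^n=\sum_\alpha\lambda_\alpha y_\alpha$. Here $\lambda$ is a probability measure on the irreducible components, and $\lambda_{\bar\alpha}=\lambda_\alpha$.

**Selecting an eigenspace.** The matrix $\rho_V^{\otimes n}$ has at most $\ell=(n+1)^{\dim V}$ distinct eigenvalues. For each component $\alpha$, choose an eigenvalue $t_\alpha$ of $\rho_\alpha$ contributing most to its trace. Put
$$s_\alpha=t_{\bar\alpha},\qquad I_\alpha=\{i:\rho_i=1/s_\alpha\},\qquad J_\alpha=\{j:\rho_j=t_\alpha\}.$$
Both $s_\alpha|I_\alpha|$ and $t_\alpha|J_\alpha|$ lie in $[d_\alpha/\ell,\,d_\alpha]$.

By the symmetry of $\lambda$, there are $s\ge t$ such that $\Omega=\{\alpha:s_\alpha=s,\ t_\alpha=t\}$ has measure at least $1/(2\ell^2)$. Put $\gamma=t/s\le1$. For $\alpha\in\Omega$ we have $|I_\alpha|\le\ell|J_\alpha|$.

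**The random element.** Let $E_\alpha$ be $I_\alpha\times J_\alpha$ matrices of independent random signs, and set
$$x=\sum_{\alpha\in\Omega}\Big(\frac{t\lambda_\alpha}{d_\alpha}\Big)^{1/2}\sum_{i\in I_\alpha,\,j\in J_\alpha}(E_\alpha)_{ij}\,u^\alpha_{ij}=\sum_k\varepsilon_ka_k.$$
Unitarity gives $\sum a_k^*a_k\le1$ and $\sum a_ka_k^*\le\gamma$. Also $D^za_k=\gamma^za_kD^z$. Define
$$|x|_q=\|xD^{1/q}\|_q=\gamma^{-1/2q}\|x\|_q,\qquad n_q=\gamma^{-1/2q}N_q^{cb}(x)\le|x|_q .$$
Both quantities are log-convex in $1/q$, and $|x|_q$ increases with $q$. By orthogonality,
$$|x|_2^2=\sum_{\alpha\in\Omega}\lambda_\alpha\frac{s|I_\alpha|}{d_\alpha}\frac{t|J_\alpha|}{d_\alpha}\ge\frac1{2\ell^4}.\tag{8}$$

Fix a finite $q>\max(p,2)$. The column and row square functions of $(a_kD^{1/q})$ have $L^q$-norms at most $1$ and $\gamma^{1/2-1/q}\le1$. The noncommutative Khintchine inequality, valid in Haagerup spaces [HJX], gives $\mathbb E|x|_q\le C_q$.

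Next consider $Z=\bigoplus_\alpha|J_\alpha|^{-1/2}E_\alpha$. It has at most $(\dim V)^n$ rows and at most as many columns, and both $\|\mathbb EZZ^*\|$ and $\|\mathbb EZ^*Z\|$ are at most $\ell$. The matrix Rademacher bound [Tr] gives
$$\mathbb P(\|Z\|^2\ge\kappa)\le2(\dim V)^ne^{-\kappa/2\ell}.$$
Take $\kappa=2\ell\log(8(\dim V)^n)$. We can then fix signs such that $|x|_q\le2C_q$ and $E_\alpha E_\alpha^*\le\kappa|J_\alpha|$ for all $\alpha\in\Omega$.

**The estimate.** By (3), (7) and the monotonicity in Lemma 7,
$$N_2^{cb}(x)^2=\Big\|\sum_{\alpha\in\Omega}\frac{t\lambda_\alpha\sqrt{st}}{d_\alpha^2}\sum_{i,k\in I_\alpha}(E_\alpha E_\alpha^*)_{ik}v^\alpha_{ik}\Big\|\le\kappa\gamma^{1/2}\Big\|\sum_\alpha\lambda_\alpha y_\alpha\Big\|\le\kappa\gamma^{1/2}\beta^n.$$
Thus $n_2^2\le\kappa\beta^n$, while $n_1,n_q\le2C_q$. Since $\kappa$ grows polynomially in $n$, log-convexity shows that $n_p$ decays exponentially.

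On the other hand, (8), the bound on $|x|_q$ and log-convexity bound $|x|_1$ below by an inverse polynomial in $n$. The same bound holds for $|x|_p\ge|x|_1$. Hence $N_p^{cb}(x)/\|x\|_p=n_p/|x|_p\to0$. ∎

## 6. Proof of Theorem B(2) and B(3)

Suppose all bounded multipliers into $L^2$, or all those into $L^\infty$, are completely bounded. The open mapping theorem and Lemmas 2 and 7 give a constant $C$ with $\|y\|\le CN_\infty(y)$ on $\mathcal C$. The same holds if the product map is onto, because its adjoint is then bounded below. By (3) and continuity,
$$\|y\|\le C\sup_\zeta\|\Pi(y)P_\zeta\|_\infty\qquad(y\in\overline{\mathcal C}).\tag{9}$$
We show that (9) implies coamenability.

Fix a self-conjugate $V$. Let $A_0$ be the unital C\*-algebra generated by its coefficients, and put $\mathcal C_0=\mathcal C\cap A_0$. Then $A_0$ is separable and $R$-invariant, $\Delta(A_0)\subset A_0\otimes_{\min}A_0$, and $\mathcal C_0$ has dense span in $A_0$.

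Any representation of $A_0$ on a Hilbert space $\mathcal K$ gives a representation $\Pi_{\mathcal K}$ on $S_2(\mathcal K)$, defined as before. It satisfies (2), and $\Pi_{\mathcal K}(y)$ preserves positivity for $y\in\overline{\mathcal C_0}$.

Let $\mathcal S$ be the weak\* compact set of states of $A_0$ that are nonnegative on $\mathcal C_0$. It contains the vector state of every positive unit vector of $S_2(\mathcal K)$.

**Step 1: an element with at most one maximizing state.** We use generic differentiability of convex functions, as in Mazur's theorem. Choose $y_k\in\mathcal C_0$ with dense span and $\sum\|y_k\|\le\frac12$. For $t\in(0,1)^{\mathbb N}$ put
$$y(t)=1+\sum_kt_k(y_k+y_k^*)\ge0 .$$
The function $t\mapsto\|y(t)\|$ is continuous and convex. By Fubini's theorem, there is a $t$ at which all its partial derivatives exist. If $\phi\in\mathcal S$ and $\phi(y(t))=\|y(t)\|$, then $2\phi(y_k)=\partial_k\|y(t)\|$ for every $k$.

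Put $e=y(t)/\|y(t)\|$. Then $e\in\overline{\mathcal C_0}$, $e\ge0$, $\|e\|=1$, and at most one $\phi\in\mathcal S$ has $\phi(e)=1$.

**Step 2: a Hilbert–Schmidt eigenvector.** By (9), there are unit vectors $\zeta_m$ with $\|\Pi(e^m)P_{\zeta_m}\|_2\ge1/(2C)$. Their vector states $\omega_m$ satisfy
$$(\omega_m^\natural*\omega_m)(e^{2k})\ge1/(4C^2)\qquad(k\le m).$$
Let $\omega$ be a weak\* cluster point on $A_0$. Since $\Delta(A_0)\subset A_0\otimes_{\min}A_0$, the state $\omega$ satisfies this inequality for all $k$.

Let $\mathcal K$ be the GNS space of $\omega$, and $P$ the projection onto its cyclic vector. Then $\Pi_{\mathcal K}(e^k)P$ converges in $S_2$ to a nonzero positive operator fixed by $\Pi_{\mathcal K}(e)$. Normalize this limit to a unit vector $X_0$. Its vector state $\phi$ is the unique element of $\mathcal S$ with $\phi(e)=1$.

**Step 3: there are few almost orthogonal translates of $X_0$.** Fix an integer $n>36C^2$. Call a family $(z_i)$ in $\mathcal C_0$ *separated* if $\phi(z_i^*z_i)=1$ and $\phi(z_i^*z_j)<n^{-2}$ for $i\ne j$. We claim that no separated family has $n$ elements.

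Suppose one does, and put $z=\sum z_i$. Then $\|ze^m\|\ge\|\Pi_{\mathcal K}(z)X_0\|_2\ge\sqrt n$ for every $m$. By (9), there are rank-one projections $P_m$ such that the positive operators $X_m=\Pi(e^m)P_m$ satisfy
$$\|\Pi(z)X_m\|_\infty\ge\sqrt n/(2C)>3.\tag{10}$$

We have $3/\|z\|\le\|X_m\|_2\le1$ and $\|\Pi(1-e)X_m\|_2\le\|(1-e)e^m\|\to0$. By uniqueness, the vector states of $X_m/\|X_m\|_2$ converge weak\* to $\phi$.

So for large $m$, the positive operators $Z_i=\Pi(z_i)X_m$ satisfy $\|Z_i\|_\infty\le2$ and $\operatorname{Tr}(Z_iZ_j)\le n^{-2}$ for $i\ne j$. The second bound gives $\|Z_i^{1/2}Z_j^{1/2}\|_\infty\le1/n$. Therefore
$$\Big\|\sum_iZ_i\Big\|_\infty=\big\|[Z_i^{1/2}Z_j^{1/2}]_{ij}\big\|\le2+\frac{n-1}n<3,$$
contradicting (10).

**Step 4: one functional dominates the norm on $\mathcal C_0$.** Take a maximal separated family $(z_i)$. It is finite by Step 3 and nonempty because $\{1\}$ is separated. Put $z=n^2\sum z_i$ and $X=\Pi_{\mathcal K}(z)X_0$. Maximality and positivity give
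$$\|\Pi_{\mathcal K}(y)X_0\|_2\le\langle\Pi_{\mathcal K}(y)X_0,X\rangle\qquad(y\in\mathcal C_0).$$
Replace $y$ by $yz$. The nonzero positive functional $\psi=\langle\Pi_{\mathcal K}(\cdot)X,X\rangle$ is nonnegative on $\mathcal C_0$, and we obtain $\psi(y^*y)\le\psi(y)^2$ there.

Since $w-h(w)1\in\mathcal C_0$ for $w\in\mathcal C_0$, iteration gives
$$\psi(1)\,h\big((y^*y)^{2^k}\big)\le\psi\big((y^*y)^{2^k}\big)\le\psi(y)^{2^{k+1}}.$$
Taking roots and using the faithfulness of $h$ yields $\|y\|\le\psi(y)$ on $\mathcal C_0$.

**Step 5: a finite factorization.** This step is inspired by Losert's treatment of finite sums of products [Lo1]. Approximate $X$ by a positive finite-rank operator whose vector functional $\psi'$ satisfies $\|\psi-\psi'\|\le\frac12$. Put $\theta=2\psi'$. Then
$$\|y\|\le\theta(y)\qquad(y\in\mathcal C_0).$$
By (2), $\theta=\sum_l\mu_l^\natural*\mu_l$ for finitely many $\mu_l\in A_0^*$.

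Fix an irreducible $\alpha$ contained in a tensor power of $V$. Put $m_l=[\mu_l(v^\alpha_{ij})]$ and $b=[\theta(v^\alpha_{ij})]$, so that $b=\sum_lm_l^*m_l$. For a nonzero vector $\xi$, the element $y=\sum\bar\xi_i\xi_jv^\alpha_{ij}$ is a nonzero element of $\mathcal C_0$. Hence $b$ is invertible, and
$$|\langle m_l\xi,\xi\rangle|=|\mu_l(y)|\le\|\mu_l\|\,\langle b\xi,\xi\rangle.$$
By the numerical radius inequality, $w_l=b^{-1/2}m_lb^{-1/2}$ has norm at most $2\|\mu_l\|$.

The identity $b=\sum m_l^*m_l$ becomes $1=\sum w_l^*bw_l$. Taking traces gives
$$\dim\alpha\le C'\,\theta(\chi_\alpha),\qquad C'=4\sum_l\|\mu_l\|^2.$$
Summing over the decomposition of $V^{\otimes k}$ yields $(\dim V)^k\le C'\|\theta\|\,\|\chi_V\|^k$ for all $k$. So $\|\chi_V\|=\dim V$, and Kesten's criterion shows that $\mathbb G$ is coamenable. ∎

## 7. Proof of Theorem C

We have $\omega*\nu=\nu\circ\Phi_\omega$ and $h\circ\Phi_\omega=h$. Monotonicity of relative entropy gives $\mathrm H(\omega*\nu)\ge\mathrm H(\nu)$. If $\mathbb G$ is coamenable, an approximate identity of states and lower semicontinuity of $S$ show that the infimum equals $\mathrm H(\nu)$.

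Conversely, assume the entropy formula and fix a self-conjugate $V$. Let $f$ be $2\dim V+\chi_V$, normalized so that $h(f)=1$, and put $\nu=\varphi_f$.

For states $\omega$, the elements $\omega*f$ lie in a fixed finite-dimensional space and are bounded below by a fixed positive scalar. On the positive invertible elements $g$ of that space with $h(g)=1$, the function $S(\varphi_g\|h)$ is finite and convex, hence continuous. A weak\* cluster point of a minimizing sequence is therefore a state $\mu$ of $A$ with
$$S(\mu*\nu\|h)=S(\nu\|h)<\infty.$$

Convolution by $\mu$ is the predual of a normal, unital, completely positive, $h$-preserving map. Petz's theorem [Pe] says that when such a map preserves the finite relative entropy of faithful states $\nu$ and $h$, its adjoint for the inner product (L2) recovers $\nu$. By (6), that adjoint is convolution by $\mu^\natural$. Hence $\mu^\natural*\mu*f=f$.

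Comparing coefficients in (6) gives $(\mu^\natural*\mu)(Ru^\alpha_{ii})=1$ for every $\alpha\subset V$ and every $i$. Thus $\|\chi_V\|=\dim V$, and Kesten's criterion applies. ∎

## References

- [A] C. Arhancet, *Quantum information theory via Fourier multipliers on quantum groups*, arXiv:2008.12019. Numbering refers to the version with this title.
- [AO] C. Akemann, P. Ostrand, *Computing norms in group C\*-algebras*, Amer. J. Math. 98 (1976).
- [Ba] T. Banica, *Representations of compact quantum groups and subfactors*, J. Reine Angew. Math. 509 (1999).
- [BT] E. Bédos, L. Tuset, *Amenability and co-amenability for locally compact quantum groups*, Internat. J. Math. 14 (2003).
- [Cw] M. Cwikel, *Complex interpolation spaces, a discrete definition and reiteration*, Indiana Univ. Math. J. 27 (1978).
- [D] M. Daws, *Representing multipliers of the Fourier algebra on non-commutative $L^p$ spaces*, arXiv:0906.5128.
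- [E] R. E. Edwards, *On factor functions*, Pacific J. Math. 5 (1955).
- [FK] T. Fack, H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. 123 (1986).
- [HJX] U. Haagerup, M. Junge, Q. Xu, *A reduction method for noncommutative $L_p$-spaces and applications*, Trans. AMS 362 (2010).
- [HNR] Z. Hu, M. Neufang, Z.-J. Ruan, *Multipliers on a new class of Banach algebras, locally compact quantum groups, and topological centres*, Proc. London Math. Soc. 100 (2010).
- [I] H. Izumi, *Natural bilinear forms, natural sesquilinear forms and the associated duality on non-commutative $L^p$-spaces*, Internat. J. Math. 9 (1998).
- [Ka] M. Kalantar, *On harmonic noncommutative $L^p$-operators on locally compact quantum groups*, arXiv:1203.2594.
- [Ko] H. Kosaki, *Applications of the complex interpolation method to a von Neumann algebra*, J. Funct. Anal. 56 (1984).
- [KV] J. Kustermans, S. Vaes, *Locally compact quantum groups*, Ann. Sci. École Norm. Sup. 33 (2000); *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).
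- [Lo1] V. Losert, *Some properties of groups without the property $P_1$*, Comment. Math. Helv. 54 (1979).
- [Lo2] V. Losert, *Properties of the Fourier algebra that are equivalent to amenability*, Proc. AMS 92 (1984).
- [LWW] Z. Liu, S. Wang, J. Wu, *Young's inequality for locally compact quantum groups*, J. Operator Theory 77 (2017).
- [NT] S. Neshveyev, L. Tuset, *Compact Quantum Groups and Their Representation Categories*, SMF, 2013.
- [Pe] D. Petz, *Sufficiency of channels over von Neumann algebras*, Quart. J. Math. 39 (1988).
- [Pi] G. Pisier, *Introduction to Operator Space Theory*, Cambridge, 2003, §2.7 and Chapter 7.
- [Sn] I. Ya. Šneĭberg, *Spectral properties of linear operators in interpolation families of Banach spaces*, Mat. Issled. 9 (1974).
- [SV] A. Skalski, A. Viselter, *Convolution semigroups on locally compact quantum groups and noncommutative Dirichlet forms*, J. Math. Pures Appl. 124 (2019).
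- [Te] M. Terp, *Interpolation spaces between a von Neumann algebra and its predual*, J. Operator Theory 8 (1982).
- [Tr] J. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
- [WY] J. Wu, F. Yang, *Scaling Fourier inequalities for locally compact quantum groups*, arXiv:2611.19855.
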